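\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the decay, profile and blow-up theorems\\
for the nonlinear acoustic wave equation with second sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorems of Chen, Liu, Palmieri and Qin on the Cattaneo-type model of nonlinear acoustics with viscous dissipation $(-\Delta)^{\alpha}\psi_t$. In the viscous case, one fixed point argument in similarity variables yields global small data solutions, optimal decay rates and large-time profiles for all $\alpha\in[0,1]$. It also removes the loss of regularity for $\alpha>1/2$, and it shows that the constant multiplying the profile has to be corrected. In the inviscid case, the positivity of one kernel reduces blow-up and the lifespan estimates to a Riccati inequality, under weaker assumptions than before.

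\medskip
\noindent\textbf{AMS Classification (2020)} 35L05, 35R11, 35A01, 35B40, 35B44.
\end{abstract}

\section{Introduction}
Sound of large amplitude in a viscous fluid is classically described by the Kuznetsov equation. When heat is conducted according to Cattaneo's law rather than Fourier's, a relaxation time $\tau>0$ appears and the equation becomes of third order in time. The best known example is the Jordan-Moore-Gibson-Thompson (JMGT) equation, which is surveyed in \cite{K}.

\subsection{Background of the Cattaneo-type model}
Chen, Liu, Palmieri and Qin \cite{CLPQ} studied the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
(\tau\partial_t+1)\big(\psi_{tt}-c_0^2\Delta\psi+\delta(-\Delta)^{\alpha}\psi_t\big)=\partial_t\ml N_\psi,&x\in\mb R^n,\ t>0,\\
(\psi,\psi_t,\psi_{tt})(0,x)=(\psi_0,\psi_1,\psi_2)(x),&x\in\mb R^n,
\end{cases}
\end{equation}
for a real-valued velocity potential $\psi$, where
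\[
\ml N_\psi:=\frac{B}{2Ac_0^2}|\psi_t|^2+|\nabla\psi|^2 .
\]
Here $\tau,c_0,B/A>0$ and $\alpha\in[0,1]$, and $\delta\ge0$ is the viscosity, written $b\nu$ in \cite{CLPQ}.

For $\delta>0$ they obtained global small data solutions with optimal decay rates and asymptotic profiles, in three separate theorems for $\alpha<1/2$, $\alpha>1/2$ and $\alpha=1/2$. Their proof expands the characteristic roots in three frequency zones and integrates by parts in Duhamel's formula. It then estimates up to three time derivatives of the kernel, in a different solution space for each regime. For $\delta=0$ and $n\le3$ they proved blow-up by an iteration argument with three functionals, building on \cite{CP}.

The profiles are those of structurally damped waves; see \cite{Karch,DE,I,IT}. For the viscous JMGT equation, global solutions were constructed by energy methods in \cite{RS}, and their profiles were found in \cite{CT}. The recent paper \cite{CLL} treats a weakly damped JMGT equation, again by expanding the roots zone by zone, and uses different representations of $\partial_t^j\psi$ for $j\le1$ and $j=2$. We know of no other proof of the theorems in \cite{CLPQ}.

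\subsection{Main purpose of the paper}
Our aim is a simpler proof of all four theorems. The viscous case rests on a count of exponents. At time $t$ the solution is concentrated at frequencies of size $\lambda=(1+t)^{-1/\theta}$, where $\theta=\max\{2\alpha,2-2\alpha\}$. After rescaling by $\lambda$, the derivative $\partial_t^j\psi$ has size $\lambda^{p_j}$, with $p_0\le p_1\le p_2$, and the source $\partial_t\ml N_\psi$ has size $\lambda^{n+p_2}$. A time integration costs at most $\lambda^{-\theta}$, and the hypotheses of \cite{CLPQ} give $n>\theta$. So the source can be used as it stands, and on the half $[t/2,t]$ of Duhamel's integral a plain energy bound, without any decay, is enough.

As a result we need one solution space and one product estimate, and we do not integrate by parts. The characteristic roots are used only near $\xi=0$ and only to leading order. The profiles follow from dominated convergence.

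The individual tools are classical. The energy method in Fourier space goes back to \cite{UKS}; it was applied to fractional damping in \cite{IN} and to the linearized JMGT equation in \cite{PS}. The unknown $\psi+\tau\psi_t$, and the treatment of the nonlinearity as a source in energy estimates, are customary for the JMGT equation \cite{K}. For rescaling methods in large-time asymptotics see \cite{BKL,GR}. In the inviscid case we use the test function of \cite{YZ}, as \cite{CLPQ} does, and a reduction to a Riccati inequality in the manner of \cite{Z,LT}. No result of \cite{CLPQ} is used in the proofs.

\subsection{Notations}
We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of time and frequency, and $f\simeq g$ if also $g\lesssim f$. In the viscous case $C$ is independent of the data as well. The letter $\kappa$ denotes a small positive constant, which may decrease from line to line. We put $P_g:=\int g\dd x=\widehat g(0)$, $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$ and $\|g\|_{\dot H^\ell}:=\|\,|\xi|^\ell\widehat g\|_{L^2}$. Primes denote time derivatives. Finally,
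\[
(g*h)(t):=\int_0^tg(t-\sigma)h(\sigma)\dd\sigma,\qquad k(t):=\tau^{-1}\e^{-t/\tau},
\]
so that $\tau y'+y=g$ is solved by $y=\e^{-t/\tau}y(0)+k*g$.

\section{Main results}
\subsection{Auxiliary functions and explanations}
All rates are expressed through
\[
\gamma:=\min\{2\alpha,1\},\quad \beta:=2-\gamma,\quad \theta:=\max\{2\alpha,2-2\alpha\},\quad p_j:=j\beta-\gamma,\quad \lambda=\lambda(t):=(1+t)^{-1/\theta}.
\]
Note that $1\le\beta\le\theta\le2$. The decay exponent of $\partial_t^j\psi$ in $\dot H^\ell$ will be
\[
d_{j,\ell}:=\frac{n/2+\ell+p_j}{\theta}=
\begin{cases}
j+\dfrac{n+2\ell-4\alpha}{2(2-2\alpha)}&\text{when }\alpha\in[0,1/2),\\[2ex]
\dfrac{n+2\ell+2j-2}{4\alpha}&\text{when }\alpha\in[1/2,1].
\end{cases}
\]
Fix $\chi\in\ml C_0^\infty(\mb R^n)$ equal to $1$ near the origin. With $r:=|\xi|$ and $c_1:=(c_0^2-\delta^2/4)^{1/2}$, the profiles of \cite{CLPQ} are
\[
\widehat{\ml G}_j(t,\xi):=\chi(\xi)\times
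\begin{cases}
\delta^{-1}r^{-2\alpha}\,\partial_t^j\e^{-c_0^2r^{2-2\alpha}t/\delta}&\text{when }\alpha\in[0,1/2),\\[0.5ex]
(c_1r)^{-1}\,\partial_t^j\big(\sin(c_1rt)\,\e^{-\delta rt/2}\big)&\text{when }\alpha=1/2,\\[0.5ex]
(c_0r)^{-1}\big(\partial_t^j\sin(c_0rt)\big)\,\e^{-\delta r^{2\alpha}t/2}&\text{when }\alpha\in(1/2,1].
\end{cases}
\]
The data $U=(\psi_0,\psi_1,\psi_2)$ are taken in
\[
\ml A_s:=(H^{s+2}\cap L^1)\times(H^{s+m}\cap L^1)\times(H^s\cap L^1),\qquad m:=\max\{1,2\alpha\}.
\]
Put $a_0:=\delta$ if $\alpha=0$ and $a_0:=0$ otherwise. The linear and the nonlinear masses are
\[
M(U):=P_{\psi_1+\tau\psi_2}+a_0P_{\psi_0+\tau\psi_1},\qquad
\mb M:=M(U)-\int_{\mb R^n}\Big(\frac{B}{2Ac_0^2}|\psi_1|^2+|\nabla\psi_0|^2\Big)\dd x .
\]
We call $(j,\ell)$ \emph{admissible} if $j\in\{0,1,2\}$, $\ell\le s+2-j$, and either $\ell\ge0$ or $\ell>\gamma-n/2$.

\subsection{Global behavior of the solutions in the viscous case}
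\begin{theorem}\label{main}
Let $\alpha\in(0,1/2]$ and $n\ge2$, or $\alpha\in[0,1]$ and $n\ge3$. Let $s>n/2-1$ and $\delta>0$, with $\delta<2c_0$ if $\alpha=1/2$. There is $\epsilon>0$ such that, whenever $\|U\|_{\ml A_s}\le\epsilon$, problem \eqref{eq} has a solution
\begin{equation}\label{class}
\psi\in\ml C([0,\infty),H^{s+2})\cap\ml C^1([0,\infty),H^{s+m})\cap\ml C^2([0,\infty),H^{s}).
\end{equation}
It is the only solution in the class
\begin{equation}\label{class2}
\ml C([0,\infty),H^{s+2})\cap\ml C^1([0,\infty),H^{s+1})\cap\ml C^2([0,\infty),H^{s+1-m}).
\end{equation}
For every admissible $(j,\ell)$ it satisfies
\begin{align}
\|\partial_t^j\psi(t)\|_{\dot H^\ell}&\lesssim(1+t)^{-d_{j,\ell}}\|U\|_{\ml A_s}&&\text{for }t\ge0,\label{upper}\\
\|\partial_t^j\psi(t)-\mb M\,\ml G_j(t)\|_{\dot H^\ell}&=o(t^{-d_{j,\ell}})&&\text{as }t\to\infty,\label{profile}\\
\|\partial_t^j\psi(t)\|_{\dot H^\ell}&\gtrsim t^{-d_{j,\ell}}|\mb M|&&\text{for }t\gg1,\text{ if }\mb M\ne0.\label{lower}
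\end{align}
\end{theorem}

\begin{remark}
Theorems 2.1--2.3 of \cite{CLPQ} have the same data space and the same range of $(n,\alpha,s)$. They assume small $\delta$ and give solutions in \eqref{class2}. Their estimates concern $\ell=0$ and $\ell=s+2-j$, except that for $\alpha>1/2$ and $j=2$ the second value is $\ell=s+1-2\alpha$. This value may be negative, but it is admissible, since $s+1-2\alpha>n/2-2\ge1-n/2$ for $n\ge3$. Thus Theorem \ref{main} contains all three theorems, with the correction explained next.
\end{remark}

\begin{remark}\label{constant}
In \cite{CLPQ} the place of $\mb M$ is taken by $\mb B_0=P_{\psi_1+\tau\psi_2}-\tau P_{\ml N_\psi(0)}$. The two constants agree when $\tau=1$ and $\alpha>0$. Whenever they differ, the profile statement with $\mb B_0$ is false: by \eqref{G} below, at most one constant can satisfy \eqref{profile}.

The lower bound is affected too. Let $\alpha>0$, $\tau\ne1$ and $\psi_0=0$, let $\psi_1\ne0$ be a small test function, and let $\tau\psi_2=\ml N_\psi(0)-\psi_1$. Then $\mb M=0\ne\mb B_0$, so \eqref{profile} excludes \eqref{lower} with $\mb B_0$.

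The discrepancy has two sources. Duhamel's formula carries a factor $1/\tau$, and for $\alpha=0$ the damping does not vanish at $\xi=0$. As a check, a formal integration of \eqref{eq} in $x$ gives the conserved quantity $\int(\tau\psi_{tt}+\psi_t+a_0(\psi+\tau\psi_t)-\ml N_\psi)\dd x$, whose value is $\mb M$.
\end{remark}

\subsection{Blow-up of the solutions in the inviscid case}
An \emph{energy solution} on $[0,T)$ is a function in $\ml C([0,T),H^2)\cap\ml C^1([0,T),H^1)\cap\ml C^2([0,T),L^2)$ that attains its data and solves the equation in the sense of distributions. The solutions of \cite[Definition 2.1]{CLPQ} are of this kind.

Let $\Phi(x):=\int_{\mb S^{n-1}}\e^{x\cdot y}\dd S_y$, which means $\e^x+\e^{-x}$ for $n=1$. It is well known \cite{YZ} that
\begin{equation}\label{Phi}
\Delta\Phi=\Phi,\qquad0<\Phi(x)\lesssim\langle x\rangle^{-(n-1)/2}\e^{|x|}.
\end{equation}

\begin{theorem}\label{blow}
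Let $\delta=0$ and $n\le3$. Let $U\in H^2\times H^1\times L^2$ be supported in the ball $B_R$, and assume
\[
J:=\int_{\mb R^n}\big(\tau\psi_2+(1+\tau c_0)\psi_1+c_0\psi_0\big)\Phi\dd x>0 .
\]
There are $\epsilon_1,C>0$ with the following property. If $0<\epsilon_0\le\epsilon_1$ and $\psi$ is an energy solution of \eqref{eq} on $[0,T)$ with data $\epsilon_0U$ and $\operatorname{supp}\psi(t)\subset B_{R+c_0t}$, then
\[
T\le\begin{cases}C\epsilon_0^{-2/(3-n)}&\text{when }n=1,2,\\ \exp(C\epsilon_0^{-1})&\text{when }n=3.\end{cases}
\]
\end{theorem}

\begin{remark}
Theorem 2.4 of \cite{CLPQ} assumes $\tau c_0>1$ and three sign conditions on the data. The second of these implies $J>0$. The other two, and the condition $\tau c_0>1$, are not needed.
\end{remark}

\section{The linearized model}\label{linear}
In Sections \ref{linear} and \ref{nonlinear} the hypotheses of Theorem \ref{main} are in force. They imply
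\begin{equation}\label{hyp}
s>0,\qquad n>\theta,\qquad\text{and}\qquad n>2\gamma\ \text{ unless }\ \alpha=1/2 .
\end{equation}
Put $\ml L:=\partial_t^2-c_0^2\Delta+\delta(-\Delta)^\alpha\partial_t$ and consider
\begin{equation}\label{lin}
(\tau\partial_t+1)\ml L\varphi=f,\qquad(\varphi,\varphi_t,\varphi_{tt})(0)=U .
\end{equation}
In Fourier space $\ml L$ becomes $\partial_t^2+a\partial_t+\omega^2$, where $a:=\delta r^{2\alpha}$ and $\omega:=c_0r$. Define $K=K(t,\xi)$ and $E=E(t,\xi)$ by
\[
K''+aK'+\omega^2K=0,\quad K(0)=0,\quad K'(0)=1,\qquad E:=k*K .
\]
Then $E$ solves the homogeneous third-order equation with data $(0,0,1/\tau)$. If $\varphi^{\rm h}$ denotes the solution of \eqref{lin} with $f=0$, Duhamel's formula reads
\begin{equation}\label{duh}
\partial_t^j\widehat\varphi=\partial_t^j\widehat{\varphi^{\rm h}}+E^{(j)}*\widehat f,\qquad j=0,1,2 .
\end{equation}

\subsection{Estimates in the Fourier space}
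The first lemma is an energy estimate, valid at every frequency $\xi\ne0$.

\begin{lemma}\label{energy}
Let $f=0$, $\rho:=\min\{1,a,\omega^2/a\}$ and $\ml E:=\omega^2|\widehat\varphi|+(a+\omega)|\widehat\varphi'|+|\widehat\varphi''|$. Then
\begin{equation}\label{en}
\ml E(t)\lesssim\e^{-\kappa\rho t}\ml E(0).
\end{equation}
Moreover, for $0\le\sigma\le t$ and $j=0,1,2$,
\begin{equation}\label{crude}
|E^{(j)}(\sigma,\xi)|\lesssim(\lambda(t)+r)^{j-2}.
\end{equation}
\end{lemma}

\begin{proof}
If $y''+ay'+\omega^2y=0$, then $H:=|y'|^2+|y'+ay|^2+2\omega^2|y|^2$ satisfies
\[
H\simeq|y'|^2+(a+\omega)^2|y|^2,\qquad H'=-2a|y'|^2-2a\omega^2|y|^2\le-\kappa\rho H .
\]
Now let $y=\widehat\varphi'$ and $w=\widehat\varphi''+a\widehat\varphi'+\omega^2\widehat\varphi$. We have
\[
w=\e^{-t/\tau}w(0),\qquad y''+ay'+\omega^2y=w',\qquad\ml E\simeq(a+\omega)|y|+|y'|+|w| .
\]
So \eqref{en} follows from the decay of $H$ and Duhamel's formula for $y$.

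Applied to $E$, \eqref{en} gives $r^2|E|+r|E'|+|E''|\lesssim1$. The usual energy is nonincreasing, so
\begin{equation}\label{usual}
|K'|^2+\omega^2|K|^2\le1 .
\end{equation}
Hence $|E'|=|k*K'|\le1$ and $|E(\sigma)|\le\sigma\le\lambda(t)^{-2}$. These bounds together give \eqref{crude}.
\end{proof}

At small frequencies we use the similarity variable $\eta=\xi/\lambda(t)$ and the majorant
\[
\Gamma(\eta):=|\eta|^{-\gamma}\e^{-\kappa|\eta|^\theta}\ \text{ if }\alpha\ne1/2,\qquad\Gamma(\eta):=\e^{-\kappa|\eta|}\ \text{ if }\alpha=1/2 .
\]
By \eqref{hyp}, $|\eta|^\ell\,\Gamma\in L^2$ whenever $(j,\ell)$ is admissible.

\begin{lemma}\label{low}
Let $f=0$ and $U\in\ml A_s$. There is $\varepsilon_0\in(0,1]$ such that, for $\lambda=\lambda(t)$, $0<\lambda|\eta|\le\varepsilon_0$, $0\le\sigma\le t/2$ and $j\le3$,
\begin{equation}\label{lowbound}
|\widehat\varphi^{(j)}(t-\sigma,\lambda\eta)|\lesssim\lambda^{p_j}\Gamma(\eta)\|U\|_{\ml A_s}.
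\end{equation}
For fixed $\eta\ne0$, $\sigma\ge0$ and $j\le2$, we have, as $t\to\infty$,
\begin{equation}\label{lowlimit}
\widehat\varphi^{(j)}(t-\sigma,\lambda\eta)=M(U)\,\widehat{\ml G}_j(t,\lambda\eta)+o(\lambda^{p_j}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the bound for $K$.} Let $z_1,z_2$ be the roots of $z^2-az+\omega^2$, so that
\begin{equation}\label{K}
K^{(j)}=\frac{(-z_1)^j\e^{-z_1t}-(-z_2)^j\e^{-z_2t}}{z_2-z_1}.
\end{equation}
For small $r$ there are two possibilities.
\begin{itemize}
\item If $\alpha<1/2$, the roots are real, and $z_1/(c_0^2r^\theta/\delta)\to1$ and $z_2/(\delta r^\gamma)\to1$ as $r\to0$.
\item If $\alpha\ge1/2$, then $z_{1,2}=a/2\mp i\sqrt{\omega^2-a^2/4}$ are not real, and $|z_{1,2}|=\omega$.
\end{itemize}
In both cases, for $r\le\varepsilon_0$ and each root $z$,
\[
|z_2-z_1|\simeq r^\gamma,\qquad r^\theta\lesssim\operatorname{Re}z\lesssim1,\qquad|z|\lesssim(\operatorname{Re}z)^{\beta/\theta}.
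\]
Therefore $|z^j\e^{-zt}|\lesssim\lambda^{j\beta}\e^{-\kappa r^\theta(1+t)}$, and \eqref{K} gives, for each $j\ge0$,
\begin{equation}\label{Kbound}
|K^{(j)}(t,\xi)|\lesssim\Lambda_j(t):=\lambda(t)^{p_j}\,\Gamma\big(\xi/\lambda(t)\big).
\end{equation}
When $\alpha=1/2$ the factor $|\eta|^{-1}$ is indeed absent, because then $|K|\le t\e^{-\delta rt/2}$ and $|K^{(j)}|\lesssim r^{j-1}\e^{-\delta rt/2}$ for $j\ge1$.

\emph{Step 2: the bound for $\varphi$.} The function $v:=\widehat\varphi+\tau\widehat\varphi'$ solves the same equation as $K$. Hence
\begin{equation}\label{v}
v=\big(v'(0)+av(0)\big)K+v(0)K',\qquad\widehat\varphi^{(j)}=\e^{-t/\tau}\widehat\varphi^{(j)}(0)+k*v^{(j)}.
\end{equation}
For $r\le\varepsilon_0$, all initial values here are bounded by a multiple of $\|U\|_{\ml A_s}$, since the data lie in $L^1$. Thus $|v^{(j)}|\lesssim\Lambda_j\|U\|_{\ml A_s}$.

As a function of $t$, $\Lambda_j$ is a multiple of a power of $1+t$ times $\e^{-\kappa r^\theta t}$. Taking $\kappa\le1/(4\tau)$, we get $\Lambda_j(t_1)\lesssim\e^{(t-t_1)/(2\tau)}\Lambda_j(t)$ for $0\le t_1\le t$. Also $\Lambda_j(0)\gtrsim1$. So \eqref{v} yields $|\widehat\varphi^{(j)}|\lesssim\Lambda_j\|U\|_{\ml A_s}$. This proves \eqref{lowbound}, since $\lambda(t-\sigma)\simeq\lambda(t)$.

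\emph{Step 3: the limit.} Fix $\eta$ and $\sigma$, and let $\xi=\lambda\eta$. By Steps 1 and 2, a term with $j+1$ time derivatives is $O(\lambda^{p_j+\beta})=o(\lambda^{p_j})$. The mean value theorem, the definition of $v$ and \eqref{v} therefore give, in turn, up to errors $o(\lambda^{p_j})$,
\[
\widehat\varphi^{(j)}(t-\sigma)=\widehat\varphi^{(j)}(t)=v^{(j)}(t)=\big(v'(0)+av(0)\big)K^{(j)}(t).
\]
The Fourier transforms of the data are continuous, so $v'(0)+av(0)\to M(U)$. It remains to see that $K^{(j)}=\widehat{\ml G}_j+o(\lambda^{p_j})$. Note that $r^\theta t$ is bounded and that $\chi(\xi)=1$ for large $t$.
\begin{itemize}
\item If $\alpha=1/2$, then $K^{(j)}=\widehat{\ml G}_j$.
\item If $\alpha<1/2$, then $z_2t$ grows like a power of $t$, so the second term in \eqref{K} is negligible. Since $z_1t=c_0^2r^\theta t/\delta+o(1)$, the first term is $(1+o(1))\widehat{\ml G}_j$.
\item If $\alpha>1/2$, then $at$ is bounded and $a/\omega\to0$. Thus $z_{1,2}=\mp i\omega(1+o(1))$ and $z_{1,2}t=(a/2\mp i\omega)t+o(1)$. Now \eqref{K} gives $K^{(j)}=\widehat{\ml G}_j+o(\omega^{j-1})$, and $\omega^{j-1}\simeq\lambda^{p_j}$.\qedhere
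\end{itemize}
\end{proof}

\subsection{Decay properties and asymptotic profiles}
Define the rescaling $R_tg(x):=\lambda^{-n}g(x/\lambda)$, where $\lambda=\lambda(t)$. It preserves the $L^1$ norm, and
\begin{equation}\label{scale}
\begin{gathered}
\widehat{R_tg}(\eta)=\widehat g(\lambda\eta),\qquad\|g\|_{\dot H^\ell}=\lambda^{n/2+\ell}\|R_tg\|_{\dot H^\ell},\\
R_t\nabla g=\lambda\nabla R_tg,\qquad R_t(gh)=\lambda^n(R_tg)(R_th).
\end{gathered}
\end{equation}
In particular, $\|R_tg\|_{\dot H^\ell}\lesssim\lambda^{p_j}$ means $\|g\|_{\dot H^\ell}\lesssim(1+t)^{-d_{j,\ell}}$.

The formulas for the profiles give $|\widehat{\ml G}_j(t,\lambda\eta)|\lesssim\lambda^{p_j}\Gamma(\eta)$. For admissible $(j,\ell)$ we have in fact
\begin{equation}\label{G}
\|R_t\ml G_j(t)\|_{\dot H^\ell}\simeq\lambda^{p_j}\qquad\text{for }t\gg1 .
\end{equation}
Indeed, for $\alpha\le1/2$ the function $\lambda^{-p_j}\widehat{\ml G}_j(t,\lambda\eta)$ converges pointwise to a nonzero function, and Fatou's lemma applies. For $\alpha>1/2$ and $1\le|\eta|\le2$ it equals
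\[
(c_0|\eta|)^{j-1}\e^{-\delta|\eta|^\theta/2}\sin(c_0\lambda t|\eta|+j\pi/2)+o(1),
\]
uniformly in $\eta$. Since $\lambda t\to\infty$, the square of the sine averages to $1/2$ by the Riemann-Lebesgue lemma.

The next proposition is the whole of the linear theory that we need.

\begin{prop}\label{prop}
Let $U\in\ml A_s$, and let $f\in\ml C([0,\infty),H^s\cap L^1)$ satisfy
\begin{equation}\label{f}
\|R_tf(t)\|_{H^s\cap L^1}\le F\lambda^{n+p_2}\qquad\text{for }t\ge0 .
\end{equation}
Then the solution of \eqref{lin} belongs to the class \eqref{class}. With $M:=M(U)+\int_0^\infty P_{f(\sigma)}\dd\sigma$, it satisfies, for every admissible $(j,\ell)$,
\begin{equation}\label{concl}
\|R_t\partial_t^j\varphi(t)\|_{\dot H^\ell}\lesssim\lambda^{p_j}\big(\|U\|_{\ml A_s}+F\big),\qquad
\|R_t(\partial_t^j\varphi(t)-M\ml G_j(t))\|_{\dot H^\ell}=o(\lambda^{p_j}).
\end{equation}
\end{prop}

\begin{proof}
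For $r\ge\varepsilon_0$ we have $\rho\gtrsim1$ and $\ml E\simeq r^2|\widehat\varphi|+r^m|\widehat\varphi'|+|\widehat\varphi''|$. For $r\le\varepsilon_0$ the ordinary differential equation has bounded coefficients. By \eqref{en} and dominated convergence, the homogeneous problem therefore generates a strongly continuous semigroup on $H^{s+2}\times H^{s+m}\times H^s$. Duhamel's formula gives the asserted regularity.

\emph{The homogeneous part.} We claim that
\begin{align}
\|R_t\partial_t^j\varphi^{\rm h}(t-\sigma)\|_{\dot H^\ell}&\lesssim\lambda^{p_j}\|U\|_{\ml A_s}&&\text{for }0\le\sigma\le t/2,\label{h1}\\
\|R_t(\partial_t^j\varphi^{\rm h}(t-\sigma)-M(U)\ml G_j(t))\|_{\dot H^\ell}&=o(\lambda^{p_j})&&\text{for fixed }\sigma.\label{h2}
\end{align}
For $r\ge\varepsilon_0$ we have $r^\ell|\partial_t^j\widehat{\varphi^{\rm h}}|\lesssim r^s\ml E$. So by \eqref{en} these frequencies contribute $O(\e^{-\kappa t}\|U\|_{\ml A_s})$. For the remaining ones, \eqref{h1} follows from \eqref{lowbound} and $|\eta|^\ell\,\Gamma\in L^2$. Then \eqref{h2} follows from \eqref{lowlimit} by dominated convergence in $\eta$.

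\emph{Duhamel's integral over $[0,t/2]$.} Since $\lambda\le1$, \eqref{scale} and \eqref{f} give
\[
\|f(\sigma)\|_{H^s\cap L^1}\lesssim F(1+\sigma)^{-(n+p_2)/\theta},
\]
which is integrable because $n\ge\theta$ and $p_2>0$. The integrand in \eqref{duh} is the $j$-th time derivative, at time $t-\sigma$, of the homogeneous solution with data $(0,0,f(\sigma)/\tau)$. The mass of these data is $P_{f(\sigma)}$. By \eqref{h1}, this part of the integral contributes $O(F\lambda^{p_j})$. By \eqref{h2}, \eqref{G} and dominated convergence in $\sigma$, it differs from $\ml G_j(t)\int_0^\infty P_{f(\sigma)}\dd\sigma$ by $o(\lambda^{p_j})$ in the rescaled norm.

\emph{Duhamel's integral over $[t/2,t]$.} By \eqref{crude} and $\beta\ge1$,
\[
|E^{(j)}(t-\sigma,\lambda\eta)|\lesssim\lambda^{j-2}\langle\eta\rangle^{j-2}\le\lambda^{p_j-p_2}\langle\eta\rangle^{j-2}.
\]
Since $-n/2<\ell\le s+2-j$, we have $\|\,|\eta|^\ell\langle\eta\rangle^{j-2}\widehat g\|_{L^2}\lesssim\|g\|_{H^s\cap L^1}$. Also $\lambda(\sigma)\simeq\lambda(t)$ on this interval. Hence this part contributes at most a multiple of
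\begin{equation}\label{late}
\lambda^{p_j-p_2}\int_{t/2}^t\|R_tf(\sigma)\|_{H^s\cap L^1}\dd\sigma\lesssim\lambda^{p_j-p_2}\,t\,F\lambda^{n+p_2}\le F\lambda^{p_j+n-\theta}.
\end{equation}
As $n>\theta$, this is both $O(F\lambda^{p_j})$ and $o(\lambda^{p_j})$. Adding the three parts gives \eqref{concl}.
\end{proof}

\section{Global solutions to the nonlinear viscous model}\label{nonlinear}
We now prove Theorem \ref{main}, for all values of $\alpha$ at once.

\subsection{Existence and decay estimates}
Let $X$ be the Banach space of those $\psi\in\bigcap_{j=0}^2\ml C^j([0,\infty),H^{s+2-j})$ for which
\[
\|\psi\|_X:=\sup_{t\ge0}\sum_{j=0}^2\lambda^{-p_j}\|R_t\partial_t^j\psi(t)\|_{H^{s+2-j}}<\infty .
\]
We have $\partial_t\ml N_\psi=Q(\psi,\psi)$ with the bilinear form
\[
Q(\psi,\phi):=\frac{B}{Ac_0^2}\psi_t\phi_{tt}+2\nabla\psi\cdot\nabla\phi_t .
\]
Each term is a product of a function in $H^{s+1}$ and a function in $H^s$. By Lemma \ref{product}, $Q(\psi,\phi)$ is continuous in time with values in $H^s\cap L^1$. The same lemma and \eqref{scale} give
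\begin{equation}\label{Q}
\begin{aligned}
\|R_tQ(\psi,\phi)(t)\|_{H^s\cap L^1}&\lesssim\lambda^n\big(\lambda^{p_1+p_2}+\lambda^{2+p_0+p_1}\big)\|\psi\|_X\|\phi\|_X\\
&\lesssim\lambda^{n+p_2}\|\psi\|_X\|\phi\|_X,
\end{aligned}
\end{equation}
because $p_1=2-2\gamma\ge0$ and $2+p_0+p_1=4-3\gamma=p_2$. This is exactly the hypothesis \eqref{f}.

Let $\ml T\psi$ be the solution of \eqref{lin} with $f=Q(\psi,\psi)$. Proposition \ref{prop}, with $\ell=0$ and $\ell=s+2-j$, yields
\[
\|\ml T\psi\|_X\le C\|U\|_{\ml A_s}+C\|\psi\|_X^2,\qquad
\|\ml T\psi-\ml T\phi\|_X\le C\big(\|\psi\|_X+\|\phi\|_X\big)\|\psi-\phi\|_X .
\]
If $\|U\|_{\ml A_s}\le\epsilon:=1/(8C^2)$, then $\ml T$ is a contraction of the closed ball of radius $2C\|U\|_{\ml A_s}$ into itself. Its fixed point $\psi$ solves \eqref{eq}. Applying Proposition \ref{prop} to it, with $F\lesssim\|U\|_{\ml A_s}^2$, we obtain \eqref{class} and \eqref{upper} for all admissible $(j,\ell)$.

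\subsection{Asymptotic profiles and lower bounds}
The map $t\mapsto\ml N_\psi(t)$ is $\ml C^1$ with values in $L^1$, and $\|\ml N_\psi(t)\|_{L^1}\to0$ by \eqref{upper}. So the constant in Proposition \ref{prop} is
\[
M=M(U)+\int_0^\infty\frac{\mathrm d}{\mathrm d\sigma}P_{\ml N_\psi(\sigma)}\dd\sigma=M(U)-P_{\ml N_\psi(0)}=\mb M .
\]
This proves \eqref{profile}. The lower bound \eqref{lower} follows from \eqref{profile}, \eqref{G} and the triangle inequality.

\subsection{Uniqueness}
Let $\psi,\phi$ be solutions in \eqref{class2} with the same data. Put $u:=\psi-\phi$, $W:=\ml Lu$ and $D:=\ml N_\psi-\ml N_\phi$. Then $(\tau W-D)'=-W$ and $W(0)=D(0)=0$, so that
\[
\tau W=D-k*D,\qquad\widehat u=K*\widehat W .
\]
Let $e(t):=\|(u_t,\nabla u)(t)\|_{L^2}$. Since $H^{s+1}\subset L^\infty$, we have $\|D(t)\|_{L^2}\le C_Te(t)$ on any interval $[0,T]$. By \eqref{usual},
\[
e(t)\lesssim\int_0^t\|W(\sigma)\|_{L^2}\dd\sigma\lesssim\int_0^t\|D(\sigma)\|_{L^2}\dd\sigma\le C_T\int_0^te(\sigma)\dd\sigma .
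\]
Gronwall's inequality gives $u=0$. The proof of Theorem \ref{main} is complete.\qed

\section{Blow-up of solutions to the nonlinear inviscid model}
We prove Theorem \ref{blow}. In this section constants may depend on $U$ and $R$, but not on $\epsilon_0$.

\subsection{A positive kernel}
Define
\[
V(t):=\int_{\mb R^n}\psi\,\Phi\dd x,\qquad N(t):=\int_{\mb R^n}\ml N_\psi\Phi\dd x\ge0 .
\]
By the support condition, $V\in\ml C^2$, $N$ is continuous, and we may test the equation against $\Phi$. Using \eqref{Phi}, we find $(\tau\partial_t+1)(V''-c_0^2V)=N'$ in the sense of distributions.

Let $V_{\rm h}$ solve the homogeneous equation with the same three initial values as $V$, and let $E:=k*K$, now with $K(t):=c_0^{-1}\sinh(c_0t)$. Then $V=V_{\rm h}-N(0)E+E'*N$. For smooth $N$ this is Duhamel's formula integrated by parts, and the general case follows by uniform approximation of $N$. Since $E'(0)=0$,
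\begin{equation}\label{V}
V'=V_{\rm h}'-N(0)E'+E''*N .
\end{equation}

The kernel $E''=k+k*\big(c_0\sinh(c_0\,\cdot)\big)$ is continuous and strictly positive on $[0,\infty)$, and $\e^{-c_0t}E''(t)$ has a positive limit. Hence $E''(t)\gtrsim\e^{c_0t}$ for all $t\ge0$. We also have $|N(0)E'(t)|\lesssim\epsilon_0^2\e^{c_0t}$.

The function $V_{\rm h}/\epsilon_0$ does not depend on $\epsilon_0$. It is a multiple of $\e^{c_0t}$ plus decaying modes, and the operator $(\tau\partial_t+1)(\partial_t+c_0)$ annihilates the latter. Applying this operator at $t=0$ shows that the coefficient of $\e^{c_0t}$ is $J/(2c_0(1+\tau c_0))>0$. So \eqref{V} provides $t_0,\epsilon_1>0$ such that, for $\epsilon_0\le\epsilon_1$ and $t_0\le t<T$,
\begin{equation}\label{Y}
\e^{-c_0t}V'(t)\gtrsim Y(t):=\epsilon_0+\int_0^t\e^{-c_0\sigma}N(\sigma)\dd\sigma .
\end{equation}

\subsection{The Riccati inequality}
By the Cauchy-Schwarz inequality and \eqref{Phi},
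\[
V'(t)^2\le\int_{\mb R^n}\psi_t^2\,\Phi\dd x\int_{B_{R+c_0t}}\Phi\dd x\lesssim N(t)\,(1+t)^{(n-1)/2}\e^{c_0t}.
\]
Together with \eqref{Y}, this gives $Y'\gtrsim(1+t)^{-(n-1)/2}Y^2$ on $[t_0,T)$. If $T>t_0$, integration yields
\[
\int_{t_0}^T(1+t)^{-(n-1)/2}\dd t\lesssim\frac1{Y(t_0)}\le\frac1{\epsilon_0}.
\]
For $n=1,2,3$ this is the asserted bound on $T$.\qed

\section{Final remarks}
Table \ref{tab} records where the restrictions on the dimension enter.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Case & Condition & Role in the proof\\
\midrule
$\delta>0$ & $n>\theta$ & the bound \eqref{late} is $o(\lambda^{p_j})$\\
$\delta>0$ & $n>2\gamma$ or $\alpha=1/2$ & the majorant $\Gamma$ lies in $L^2$\\
$\delta=0$ & $n\le3$ & $(1+t)^{-(n-1)/2}$ is not integrable\\
\bottomrule
\end{tabular}
\caption{The restrictions on the dimension}\label{tab}
\end{table}

\begin{remark}
For $\alpha>1/2$, Remark 6.1 of \cite{CLPQ} asks whether the nonlinear solution is as regular as the linear one. By \eqref{class}, it is.
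\end{remark}

\begin{remark}
In the excluded case $(n,\alpha)=(2,0)$ we have $n=\theta$, and \eqref{late} is still $O(F\lambda^{p_j})$. The same proof then gives existence, uniqueness and \eqref{upper}, including $j=2$.
\end{remark}

\appendix
\section{A product estimate}
The following estimate is standard. We include the proof for completeness.

\begin{lemma}\label{product}
If $s\ge0$ and $s+1>n/2$, then $\|gh\|_{H^s\cap L^1}\lesssim\|g\|_{H^{s+1}}\|h\|_{H^s}$.
\end{lemma}

\begin{proof}
The $L^1$ bound is the Cauchy-Schwarz inequality. Distinguishing $|\zeta|\ge|\xi-\zeta|$ from the opposite case, we have $\langle\xi\rangle^s\lesssim\langle\zeta\rangle^s+\langle\xi-\zeta\rangle^{s+1}\langle\zeta\rangle^{-1}$. Young's convolution inequality then gives
\[
\|gh\|_{H^s}\lesssim\|\widehat g\|_{L^1}\|h\|_{H^s}+\|g\|_{H^{s+1}}\|\langle\cdot\rangle^{-1}\widehat h\|_{L^1}.
\]
Since $\langle\cdot\rangle^{-s-1}\in L^2$, the two $L^1$ norms are bounded by multiples of $\|g\|_{H^{s+1}}$ and $\|h\|_{H^s}$, respectively.
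\end{proof}

\end{document}
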